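\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{questions}[theorem]{Questions}

\numberwithin{equation}{section}

\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\length}{\mathrm{length}\,}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\de}{{\delta}}
\newcommand{\ep}{{\epsilon}}
\newcommand{\G}{{\Gamma}}
\newcommand{\s}{{\sigma}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\vp}{{\varphi}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\uk}{\underline{k}}
\newcommand{\um}{{\mathfrak m}}

\begin{document}

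\title[Blowing up Samuel strata]
{Desingularization of toric varieties\\ by blowing up Samuel strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an embedded toric variety of dimension at most three over
a perfect field can be desingularized by blowing up irreducible
components of maximal Samuel strata. This sharpens a theorem of
Bierstone and Milman, who asked whether such centres suffice in general.
We show that they do not suffice in any dimension $n\geq 5$, and that
centres of codimension $\lfloor\sqrt{n/8}\rfloor$ or more in the stratum
can be unavoidable. Dimension four remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We decide, in every dimension except four, whether a toric variety can
be desingularized using only the largest centres that normal flatness
allows; namely, the irreducible components of its maximal Samuel strata.
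The answer is yes up to dimension three, and no from dimension five on.

We work over a perfect field $\uk$. Toric varieties need not be normal,
embeddings are closed, and $T_X$ denotes the torus of $X$. The
\emph{Hilbert-Samuel function} of $X$ at a closed point $b$ is
$$
H_{X,b}(l)\ :=\ \length \cO_{X,b}/\um_{X,b}^{l+1}\ ,\qquad l\in\IN\ .
$$
These functions are partially ordered by pointwise comparison. The
\emph{Samuel strata} of $X$ are the level sets
$S_H(X):=\{b: H_{X,b}=H\}$. A stratum is \emph{maximal} if $H$ is
maximal among the values of $b\mapsto H_{X,b}$; it is then closed.
By Bennett's theorem \cite{Be}, $X$ is normally flat along a smooth
irreducible subvariety precisely when the latter lies in one stratum.

\begin{theorem}[{\rm Desingularization by components of Samuel strata}]
\label{main}
Let $X\hookrightarrow M$ be an equivariant embedding of a toric variety
in a smooth toric variety. Assume that $\dim X\leq 3$ or, more generally,
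that all orbits of $X$ have codimension at most $3$ in $X$. Then there
are blowings-up
$$
M=M_0\longleftarrow M_1\longleftarrow\cdots\longleftarrow M_{t+1}
$$
with the following properties, where $D_j\subset M_j$ is the centre,
$X_j\subset M_j$ is the strict transform of $X$, $C_j:=D_j\cap X_j$, and
$E_j$ is the exceptional divisor of $M_j\to M$.
\begin{enumerate}
\item $D_j$ is smooth and $T_M$-invariant.
\item $C_j$ is smooth and $T_X$-invariant, and $X_j$ is normally flat
along it.
\item If $X_j$ is singular, then $C_j\subset\Sing X_j$, and $C_j$ is an
\emph{irreducible component of a maximal Samuel stratum} of $X_j$.
If $X_j$ is smooth, then $C_j\subset E_j$.
\item $X_{t+1}$ is smooth and has only normal crossings with $E_{t+1}$.
\end{enumerate}
\end{theorem}

Without the emphasized condition in (3), this is the main theorem of
Bierstone and Milman \cite[Theorem 1.1]{BM}, which holds in every
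dimension. Their algorithm may blow up proper subvarieties of the
components, in order to make certain monomials comparable. They prove
that components suffice for a toric hypersurface
\cite[Theorem 1.4]{BM}. They ask, after \cite[Theorem 1.6]{BM}, whether
a suitable choice of components always suffices, and they express doubt.
Theorem \ref{main} gives a positive answer for threefolds of any
codimension. The next result confirms their doubt in higher dimension.

\begin{theorem}[{\rm A singularity that reproduces itself}]
\label{cycle}
Let $X\subset\IA^8$ be defined by
\begin{equation}\label{example}
w_1^{41}=x^{19}y^{23}u_1^{28}\ ,\quad
w_2^{41}=x^{23}y^{11}u_2^{28}\ ,\quad
w_3^{41}=x^{11}y^{19}u_3^{28}\ .
\end{equation}
Then $X$ is a toric variety of dimension $5$, and its maximal Samuel
stratum is a line. The blowing-up of this line has an affine chart whose
maximal Samuel stratum is a point, and the blowing-up of that point has
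an affine chart isomorphic to $X$.

Consequently, for any $n\geq5$, no sequence of blowings-up whose centres
are unions of components of maximal Samuel strata desingularizes
$X\times\IA^{n-5}$.
\end{theorem}

One might still hope to use centres of bounded codimension in the
stratum. This is also impossible.

\begin{theorem}[{\rm Small centres are unavoidable}]
\label{small}
For every $n\geq8$, there is an affine toric variety $X$ of dimension $n$
with the following property. In any desingularization of $X$ by
blowings-up with smooth invariant centres satisfying the normal flatness
condition, some component of some centre has codimension at least
$\lfloor\sqrt{n/8}\rfloor$ in each irreducible component of the Samuel
stratum that contains it.
\end{theorem}

We have not been able to settle dimension four; see Questions
\ref{open}.

Resolution by permissible centres of largest dimension goes back to the
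work of Levi, Zariski and Hironaka on surfaces; see \cite{CJS} for the
general two-dimensional theory. Spivakovsky \cite{Sp2} showed that Levi's
theorem does not extend to threefolds. An example of Adamus
\cite[Example 7.6]{BM} shows that a bad choice among the components of
the Samuel stratum of a binomial threefold leads to a cycle. So the
content of Theorem \ref{main} is that a good choice exists, whereas in
Theorem \ref{cycle} there is no choice to be made. Recurrent singularities
also occur in the work of Hauser and Perlega on residual order
\cite{HP}, and in the toric counterexamples of Castillo, Duarte,
Leyton-\'Alvarez and Liendo to resolution by Nash blowing-up \cite{CDLL}.

The theorem of \cite{BM} has been carried over to monoid schemes
\cite{CHWW} and to toric schemes over $\IZ$ \cite{Ma}. Other approaches to
binomial or locally binomial varieties are due to Blanco \cite{Bl},
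W{\l}odarczyk \cite{W}, and Abramovich and Schober \cite{AS}. These
results do not require the centres to be components of Samuel strata.

We prove Theorem \ref{main} in Section 4. We take from \cite{BM} the
reduction to a marked monomial ideal, and we replace the combinatorial
part of their proof by Theorem \ref{comb} below. The latter concerns a
global form of Hironaka's polyhedra game, in which only minimal
permissible sets may be played. (The unrestricted game was solved by
Spivakovsky \cite{Sp1}.) Theorems \ref{cycle} and \ref{small} are proved
in Section 5, which can be read independently.

\section{Marked complexes}
\subsection{Minimal star-subdivisions}
The following definition records the combinatorics of a marked monomial
ideal \cite[\S8.1]{BM}. The terms ``admissible'' and ``minimal'' extend
those of \cite[\S5.2]{BM}.

\begin{definition}
A \emph{marked complex} consists of a finite simplicial complex $\Sig$,
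a positive integer $e$, and a finite nonempty set $R$ of \emph{labels}.
Each label $v\in R$ assigns a number $v(x)\in\IN$ to every vertex $x$.
We regard a simplex $\G$ as a set of vertices, and write
$v(\G):=\sum_{x\in\G}v(x)$. We say that $\G$ is \emph{admissible} if
$v(\G)\geq e$ for all $v\in R$, and \emph{minimal} if it is admissible
but none of its proper faces is.

The \emph{star-subdivision} at an admissible simplex $\G$ introduces a
new vertex $x_\G$, with
$$
v(x_\G)\ :=\ v(\G)-e\ ,\qquad v\in R\ ,
$$
and replaces each maximal simplex $\s\supset\G$ by its \emph{children}
$(\s\setminus\{x\})\cup\{x_\G\}$, $x\in\G$.
\end{definition}

If $\G$ is a single vertex, the subdivision just lowers its labels by
$e$. After a sequence of star-subdivisions, the \emph{descendants} of
$\s$ are the maximal simplices into which $\s$ has been divided ($\s$
itself, if it has not been touched).

\begin{theorem}\label{comb}
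Suppose that every simplex of a marked complex has at most three vertices.
Then there is a finite sequence of star-subdivisions at minimal simplices,
after which no simplex is admissible.
\end{theorem}

A vertex at which all labels vanish belongs to no minimal simplex.
Adjoining such vertices, we can and will assume in Sections 2 and 3 that
all maximal simplices are triangles.

\subsection{Weights}
A \emph{weight} is a function $a$ from the vertices to $[0,1]$ whose
support is a simplex. A simplex $\s$ \emph{carries} $a$ if
$\supp a\subset\s$. Set
$$
v(a)\ :=\ \sum_x a(x)v(x)\ ,\qquad h(a)\ :=\ \min_{v\in R}v(a)\ .
$$
In this way, the labels define linear forms on $\IR^\s$, for each $\s$.
We call $a$ \emph{tight} if $h(a)=e$. The support of a tight weight is
admissible. Conversely, an admissible simplex carries a tight weight
(a multiple of its characteristic function). The \emph{height} $\hgt(a)$
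of a rational weight $a$ is the least common denominator of its values.

Consider the star-subdivision at $\G$. Let $a'$ be a weight on the new
complex, and let $t:=a'(x_\G)$. For each vertex $x$ of the old complex, set
$$
a(x)\ :=\ \frac{a'(x)+t\,1_\G(x)}{1+t}\ ,
$$
where $a'(x):=0$ if $x$ has disappeared. We call $a$ the \emph{image}
of $a'$.

\begin{lemma}\label{image}
\begin{enumerate}
\item $a$ is a weight. If $a'$ is carried by a child of $\s$, then $a$ is
carried by $\s$.
\item $v(a)-e=(v(a')-e)/(1+t)$, for all $v\in R$.
\item The map $a'\mapsto a$ is injective, and $t>0$ if and only if
$\G\subset\supp a$.
\item If $a'$ is rational, then $\hgt(a)=(1+t)\,\hgt(a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear, and (2) follows from $(1+t)v(a)=v(a')+te$. Since $a'$
vanishes at some vertex of $\G$, we have $\min_\G a=t/(1+t)$. So $a$
determines $t$ and hence $a'$; this gives (3).

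If $a'$ is carried by a triangle that is not subdivided, then $a=a'$.
Otherwise, let $\s'$ be a child of $\s$ that carries $a'$. The linear map
\begin{equation}\label{linear}
\IR^{\s'}\times\IR\to\IR^\s\times\IR\ ,\quad
(b,b_0)\mapsto\bigl(b|_{\s\cap\s'}+b(x_\G)1_\G,\ b_0+b(x_\G)\bigr)
\end{equation}
is an isomorphism of the integer lattices, and takes $(a',1)$ to
$(1+t)(a,1)$. It preserves primitive vectors, and (4) follows.
\end{proof}

\section{Resolution of a marked complex of dimension two}
In this section we prove Theorem \ref{comb}. The tight weights on a
triangle lie on the boundary of the polyhedron $\{h\geq e\}$. We first
arrange that they include no vertex of this polyhedron. We then remove
the facets one at a time.

\subsection{Corners}
A tight weight $a$ is a \emph{corner} if, for some triangle $\s$ that
carries it, the labels $v$ with $v(a)=e$ span the dual of $\IR^\s$.
There are finitely many corners, and they are rational.

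\begin{lemma}\label{corners}
The image of a corner is a corner. After finitely many star-subdivisions
at minimal simplices, there are no corners.
\end{lemma}

\begin{proof}
The condition on $\s$ means that those linear forms $v(b)-eb_0$ which
vanish at $(a,1)$ cut out a line in $\IR^\s\times\IR$. These forms
correspond under the isomorphism (\ref{linear}). This proves the first
assertion.

If $a$ is a corner, subdivide at a minimal simplex $\G\subset\supp a$.
By Lemma \ref{image}, the new corners map injectively to old corners of
no smaller height, and a corner with image $a$ has height less than
$\hgt(a)$. So the sum of the heights of the corners decreases.
\end{proof}

\subsection{A facet with at most one neighbour}

\begin{lemma}\label{leaf}
Let $\s$ be an admissible triangle in a marked complex without corners.
Then there are labels $f,g$ (possibly equal) such that
$$
A\ :=\ \{a\in[0,1]^\s:\ f(a)=e\leq g(a)\}
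$$
is nonempty and consists of tight weights.
\end{lemma}

\begin{proof}
Regard the labels as linear forms on $\IR^\s$, and keep only one label for
each vertex of their convex hull. This does not change $h$, and no three
of the remaining forms are collinear. Since $h$ is concave,
$$
B\ :=\ \{a\in\IR^\s_{\geq0}\setminus\{0\}:\ h(a)\geq e\max_x a(x)\}
$$
is convex. It consists of the positive multiples of the tight weights
carried by $\s$, so it is nonempty.

Call $v$ \emph{active} at $a\in B$ if $v(a)=h(a)$. The active forms take
the same nonzero value at $a$ and, as there are no corners, they span a
space of dimension at most $2$. So they are collinear. Thus at most two
forms are active at any point of $B$.

Call two distinct forms $v,w$ \emph{neighbours} if both are active at
some point of $B$. In this case, both are active at every point of
$W_{vw}:=B\cap\{v=w\}$. Indeed, $W_{vw}$ is convex, and the subset where
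they are active is nonempty and closed; it is also open, because all other
forms are strictly larger there.

If there are no neighbours, let $f=g$ be any form that is active
somewhere. Otherwise, choose neighbours $f,g$ so that $B\cap\{f\leq g\}$
is minimal with respect to inclusion. We claim that $g$ is the only
neighbour of $f$. Suppose that $w$ is another. Then $f<w$ on $W_{fg}$, and
$f<g$ on $W_{fw}$. So the convex set $B\cap\{w\leq f\}$ misses $W_{fg}$
and contains points where $f<g$. It therefore lies in $B\cap\{f<g\}$.
This contradicts minimality.

In either case, the tight weights in $A$ form a nonempty closed subset
of $A$. This subset is open in $A$ because, at each of its points, all
forms other than $f,g$ exceed $e$. Since $A$ is convex, the lemma follows.
\end{proof}

\subsection{Removal of a facet}

\begin{proposition}\label{remove}
Let $\s,f,g$ be as in Lemma \ref{leaf}. Any finite sequence of
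star-subdivisions can be continued by finitely many star-subdivisions at
minimal simplices, so that no descendant of $\s$ carries a tight weight
$a$ with $f(a)=e$.
\end{proposition}

\begin{proof}
We will say that a face of a descendant of $\s$ is \emph{live} if it
carries a weight $a$ with $f(a)=e\leq g(a)$. By Lemmas \ref{image}(2) and
\ref{leaf}, every such weight is tight, so its support is admissible.
Lemma \ref{image} also shows that the parent of a live triangle is live.
We have to eliminate the live triangles.

Let $\mu\geq1$ be the maximum of $f$ on the vertices of live triangles.
\smallskip

\noindent
\emph{Step 1. Every live simplex $\tau$ contains a minimal simplex $\G$
with $f(\G)-e<\mu$.}
The maximum of $g$ on the polytope $\{a\in[0,1]^\tau: f(a)=e\}$ is at
least $e$, and is attained at a vertex $a$. This vertex lies on an edge
of the cube, so at most one value of $a$ is different from $0$ and $1$.
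Hence
$$
f(\supp a)-e\ =\ \sum_{x\in\supp a}(1-a(x))f(x)\ <\ \mu\ .
$$
We can take for $\G$ any minimal simplex in $\supp a$.
\smallskip

\noindent
\emph{Step 2. The algorithm.}
Choose a vertex $p$ of a live triangle such that $f(p)=\mu$. We will
reach a complex in which $p$ belongs to no live triangle, while creating
only vertices with $f<\mu$. The proposition then follows by induction,
first on $\mu$, and then on the number of vertices of live triangles at
which $f=\mu$.

If $\{p\}$ is admissible, we subdivide at $\{p\}$ and are done. So assume
that $\{p\}$ is not admissible, and in particular not live. We repeat the
following operation as long as possible:
\begin{quote}
Choose a live simplex $\tau\ni p$ with the least number of vertices, and
subdivide at a simplex $\G\subset\tau$ as in Step 1.
\end{quote}

Suppose that this goes on forever. Each operation subdivides some live
triangle containing $p$. By K\"onig's lemma, there is an infinite chain of
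live triangles containing $p$, each a child of the one before. A step in
the chain has the form
$$
\{p,x,y\}\ \longrightarrow\ \{p,x',y\}\ ,\qquad
x\in\G\subset\{p,x,y\}\ ,\quad x'=x_\G\ .
$$
Call the step \emph{short} if $y\notin\G$, and \emph{long} if $y\in\G$.
In a long step, $\tau=\{p,x,y\}$. By the choice of $\tau$, therefore,
\begin{equation}\label{long}
\mbox{neither $\{p,x\}$ nor $\{p,y\}$ is live before a long step.}
\end{equation}

\noindent
\emph{Step 3. Two auxiliary functions.}
Set $d:=g-f$ and $\de:=d(p)$. If $\mu\geq e$, then $\de<0$, since $\{p\}$
is not live. Define integer-valued functions $\vp_1,\vp_2$ on the
vertices, according to three cases:
$$
\begin{array}{llll}
\mbox{(i)} & \mu<e,\ \de\geq0: & \vp_1:=f+\mu-e\ , &
\vp_2:=(e-\mu)d+\de f\ ;\\[2pt]
\mbox{(ii)} & \mu<e,\ \de<0: & \vp_1:=f+\mu-e\ , &
\vp_2:=\mu d+\de(e-f)\ ;\\[2pt]
\mbox{(iii)} & \mu\geq e,\ \de<0: & \vp_1:=d\ , &
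\vp_2:=\mu d+\de(e-f)\ .
\end{array}
$$
We claim that, on the vertices of the chain:
\begin{enumerate}
\item[(a)] $\vp_1$ and $\vp_2$ are bounded below.
\item[(b)] In a short step, $\vp_i(x')\leq\vp_i(x)$, $i=1,2$, and at least
one of these inequalities is strict.
\item[(c)] In a long step, $\vp_i(x')\leq\vp_i(x)+\vp_i(y)$, $i=1,2$.
\item[(d)] If $\vp_1(x)\geq0$ and $\vp_2(x)\geq0$, then $\{p,x\}$ is live.
\end{enumerate}

Property (a) holds because $0\leq f\leq\mu$ and $d\geq-\mu$. For (b) and
(c), let $\ep:=1$ if $p\in\G$, and $\ep:=0$ otherwise. In a short step,
$$
f(x')=f(x)+\ep\mu-e\ ,\qquad d(x')=d(x)+\ep\de\ .
$$
In a long step, $f(y)$ and $d(y)$ are added to the respective right-hand
sides. We obtain the following table, from which (b) and (c) can be read
off in each case.
$$
\begin{array}{c|c|c}
\vp & \mbox{short: }\vp(x')-\vp(x) &
\mbox{long: }\vp(x')-\vp(x)-\vp(y)\\ \hline
f+\mu-e & \ep\mu-e & (\ep-1)\mu\\
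(e-\mu)d+\de f & (\ep-1)e\de & (\ep-1)e\de\\
\mu d+\de(e-f) & e\de & 0\\
d & \ep\de & \ep\de
\end{array}
$$

For (d), we give a weight $a$ on $\{p,x\}$ with $f(a)=e$ and $d(a)\geq0$.
In case (i), $f(x)\geq e-\mu>0$. Take $a(p)=1$ and $a(x)=(e-\mu)/f(x)$;
then $d(a)=\vp_2(x)/f(x)$. In case (ii), and in case (iii) if
$f(x)\leq e$, we have $0\leq e-f(x)\leq\mu$. Take $a(x)=1$ and
$a(p)=(e-f(x))/\mu$; then $d(a)=\vp_2(x)/\mu$. Finally, in case (iii) if
$f(x)>e$, take $a(p)=0$ and $a(x)=e/f(x)$; then $d(a)=a(x)\vp_1(x)$.
\smallskip

\noindent
\emph{Step 4. Termination.}
By (a) and (b), the chain has infinitely many long steps.

Suppose that, at some stage, one function $\vp_i$ is negative at both
vertices other than $p$. By (b) and (c), this remains so. From then on,
the sum of its values at these two vertices never increases, and it
decreases at every long step. This contradicts (a).

Therefore, the integers
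$$
m_i\ :=\ \max\{\vp_i(x),\vp_i(y)\}\ ,\qquad i=1,2\ ,
$$
are nonnegative throughout the chain. They do not increase in a short
step. Before a long step, each of $x,y$ makes one of the $\vp_i$ negative,
by (\ref{long}) and (d). Interchanging the indices for this step if
necessary, we thus have
$$
\vp_1(x)<0\leq\vp_1(y)\ ,\qquad \vp_2(y)<0\leq\vp_2(x)\ .
$$
By (c), $\vp_1(x')<\vp_1(y)$ and $\vp_2(x')<\vp_2(x)$. So $m_1$ is
unchanged and $m_2$ decreases. Hence $m_1+m_2$ decreases infinitely often
and never increases; a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
By Lemma \ref{corners}, we can assume that there are no corners, and none
will appear later. For a triangle $\s$, let $\nu(\s)$ be the number of
labels $v$ such that $\s$ carries a tight weight $a$ with $v(a)=e$. Then
$\nu(\s)=0$ if and only if $\s$ is not admissible. By Lemma \ref{image},
a label that is counted for a descendant of $\s$ is counted for $\s$.

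Let $\nu$ be the maximum of $\nu(\s)$, and suppose that $\nu>0$. Apply
Proposition \ref{remove} in turn to each of the finitely many triangles
$\s$ with $\nu(\s)=\nu$. The corresponding label $f$ is counted for $\s$,
and afterwards is counted for none of its descendants. So the maximum
decreases, and we conclude by induction.
\end{proof}

\section{Proof of the main theorem}
\subsection{Results of Bierstone and Milman}
Let $X\hookrightarrow M$ be an equivariant embedding with $M$ smooth, and
let $S_H(X)$ be a maximal Samuel stratum. We use the following four
facts. (Numbers refer to the arXiv version of \cite{BM}.)
\smallskip

\noindent
(A) \cite[Theorem 1.6, Lemma 7.8]{BM}. Every irreducible component $C$ of
$S_H(X)$ is smooth and invariant. If $D$ is the smallest orbit closure of
$M$ containing $C$, then $D\cap X=C$ as schemes.
\smallskip

By \emph{blowing up a component} $C$, we will mean blowing up $M$ along
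$D$. The strict transform of $X$ is then the blowing-up of $X$ along $C$,
and is again equivariantly embedded.
\smallskip

\noindent
(B) \cite[\S7.1, Theorem 7.3]{BM}. Such a blowing-up does not increase the
Hilbert-Samuel function at any point. There is no infinite strictly
decreasing sequence of Hilbert-Samuel functions of bounded embedding
dimension.
\smallskip

\noindent
(C) \cite[Theorems 7.1, 7.3, Example 8.4]{BM}. Let $U$ be an invariant
affine chart of $M$, and let $b$ be the distinguished point of the closed
orbit $O$ of $X\cap U$. Then $H_{X,b}$ is the largest Hilbert-Samuel
function on $X\cap U$. Suppose that $H_{X,b}=H$ and that $X$ is singular
at $b$. Then there are a smooth toric variety $N$, with
$X\cap U\subset N\subset U$, an orbit closure $P\cong\IA^q\times O$ of $N$,
a finite set $R$ of monomials in the coordinates of $\IA^q$, and an
integer $e>0$, with the following property. After any sequence of
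blowings-up of components of $S_H$, the part of $S_H(X_j)$ over $U$ is the
set of points of the strict transform $P_j$ of $P$ at which the transforms
of all monomials in $R$ have order at least $e$. A monomial is transformed,
at each step, by pulling it back and dividing by the $e$'th power of the
exceptional divisor.
\smallskip

In (C), $P$ is defined in $N$ by the variables that occur in the initial
monomials of a standard basis of the ideal of $X$. No monomial in the
coordinates of $P$ is divisible by one of these initial monomials. Hence
$H_{X,b}\geq H_{P,b}$, and
\begin{equation}\label{dim}
q\ \leq\ \dim X-\dim O\ .
\end{equation}

\noindent
(D) \cite[Theorem 8.10, and the discussion after Theorem 8.1]{BM}. Once
$X_j$ is smooth, finitely many further blowings-up give condition (4) of
Theorem \ref{main}. They satisfy (1) and (2), and their centres meet the
strict transform inside the exceptional divisor.

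\subsection{Elimination of a maximal stratum}

\begin{proposition}\label{stratum}
Suppose that all orbits of $X$ have codimension at most $3$, and that
$S_H(X)\subset\Sing X$ is a maximal Samuel stratum. Then $S_H$ becomes
empty after finitely many blowings-up of its components.
\end{proposition}

\begin{proof}
By (B), $H$ remains maximal as long as it is attained, and the stratum
cannot reappear over an open set where it is empty. Cover $M$ by finitely
many invariant affine charts. It is enough to show that, for each chart
$U$, any finite sequence of blowings-up of components can be continued
until the stratum is empty over $U$.

We can assume that $S_H(X)$ meets $U$. Since $H$ is maximal, $H_{X,b}=H$
in the notation of (C). If $R=\emptyset$, then the stratum over $U$ is $P$,
and it disappears when this one component is blown up.

Otherwise, we associate a marked complex to the smooth toric variety
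$P_j$. Its vertices are the invariant prime divisors of $P_j$, and its
simplices are the sets of divisors with nonempty intersection. For
$v\in R$, let $v(x)$ be the order along the divisor $x$ of the transform
of the monomial $v$. By (\ref{dim}), each simplex has at most three
vertices.

Along the orbit corresponding to a simplex $\G$, the transform of $v$ has
order $v(\G)$. So, by (C), the components of $S_H(X_j)$ over $U$ are the
orbit closures corresponding to the minimal simplices. The closure in
$X_j$ of any one of them is a component of $S_H(X_j)$. Blowing up this
component changes the marked complex by the star-subdivision at the
corresponding simplex. The proposition now follows from
Theorem \ref{comb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each orbit of $X_j$ maps onto an orbit of $X$, so the hypothesis on
codimensions is preserved. If $X_j$ is singular, it has a maximal Samuel
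stratum $S_H$ in its singular locus. We eliminate $S_H$ by Proposition
\ref{stratum}. The centres satisfy (1)--(3), by (A) and Bennett's theorem.

By (B), the finite set of Hilbert-Samuel functions of $X_j$ thereby loses
$H$, and gains only functions smaller than $H$. By (B) and K\"onig's lemma,
this can happen only finitely many times. So we arrive at a smooth strict
transform, and (D) completes the proof.
\end{proof}

\section{Singularities that require smaller centres}
\subsection{A family of toric complete intersections}
Fix an integer $e\geq2$. Let $m=(m_1,\ldots,m_r)$ be monomials in
$x=(x_1,\ldots,x_n)$, such that
\begin{enumerate}
\item[($*$)] each $m_i$ has degree at least $e$, and involves a variable
that occurs in no other $m_k$, with exponent prime to $e$.
\end{enumerate}
Let $X(m)\subset\IA^{n+r}$ be defined by the binomials
$F_i:=w_i^e-m_i$, $i=1,\ldots,r$. For a set $\G$ of $x$-variables, let
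$\deg_\G m_i$ denote the degree of $m_i$ in these variables, and let
$Z_\G$ be the subspace where they and all $w_i$ vanish. As in Section 2,
we call $\G$ \emph{admissible} if $\deg_\G m_i\geq e$ for all $i$.

\begin{lemma}\label{family}
\begin{enumerate}
\item $X(m)$ is a toric variety of dimension $n$. It is singular at $0$,
and $0$ lies in the closure of every orbit.
\item The Samuel stratum of $0$ is the unique maximal one. Its irreducible
closed invariant subsets are the $Z_\G$, $\G$ admissible, and it is their
union.
\item Let $\G$ be admissible and let $x_k\in\G$. Let $m_i'$ be obtained
from $m_i$ by changing the exponent of $x_k$ to $\deg_\G m_i-e$. If $m'$
satisfies $(*)$, then the $x_k$-chart of the blowing-up of $X(m)$ along
$Z_\G$ is $X(m')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinate ring is a finite free $\uk[x]$-module, so it embeds in
its localization at $x_1\cdots x_n$. The latter is the group algebra of
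the quotient of $\IZ^{n+r}$ by the $r$ exponent vectors of the $F_i$.
These vectors are independent modulo every prime: use the $w$-coordinates
if the prime does not divide $e$, and the variables given by $(*)$ if it
does. So the quotient is free, and $X(m)$ is toric. It is singular at $0$
because every $F_i$ has order $e\geq 2$ there. It is homogeneous for
positive weights on the variables, which gives the last assertion.

(2) By (1) and semicontinuity, the Hilbert-Samuel function is largest at
$0$. Let $b\in X(m)$. If $w_i(b)\neq0$, then $F_i$ has order $1$ at $b$,
as one sees by differentiating with respect to $w_i$ or the variable given
by $(*)$. If $w_i(b)=0$, then the order of $F_i$ at $b$ is the minimum of
$e$ and the order of $m_i$. So all $F_i$ have order at least $e$ at $b$
precisely when $b\in Z_\G$ for some admissible $\G$.

At such a point, the initial form of $F_i$ is $w_i^e$ plus a form of degree
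$e$ not involving $w$. These initial forms are a regular sequence, so they
define the tangent cone, and $H_{X(m),b}$ depends only on $n,r,e$. At any
other point, the ideal contains an element of order $<e$, so that
$H_{X(m),b}(e-1)<H_{X(m),0}(e-1)$. Finally, the torus of $X(m)$ maps onto
that of $\IA^n$. Hence the irreducible closed invariant subsets of the
stratum are coordinate subspaces.

(3) In the $x_k$-chart, the pull-back of $F_i$ is $x_k^e(w_i^e-m_i')$.
So the strict transform is a closed $n$-dimensional subvariety of $X(m')$,
and the latter is integral, by (1).
\end{proof}

\subsection{The example in dimension five}

\begin{proof}[Proof of Theorem \ref{cycle}]
Take $e=41$ and $m_i=x^{a_i}y^{b_i}u_i^{28}$, $i=1,2,3$, with exponents
from one of the following lines. Each line satisfies $(*)$, and line I
gives (\ref{example}).
$$
\begin{array}{c|ccc}
 & (a_1,b_1) & (a_2,b_2) & (a_3,b_3)\\ \hline
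\mbox{I} & (19,23) & (23,11) & (11,19)\\
\mbox{II} & (1,23) & (21,11) & (17,19)\\
\mbox{III} & (11,23) & (19,11) & (23,19)
\end{array}
$$
An admissible set must contain $y$ if some $a_i\leq12$, must contain $x$
if some $b_i\leq12$, and must contain $u_i$ if $a_i+b_i\leq40$.

In line I, every admissible set therefore contains $\G=\{x,y,u_2,u_3\}$.
The degrees $\deg_\G m_i$ are $42,62,58$, so $\G$ is admissible. By Lemma
\ref{family}, the maximal Samuel stratum is the $u_1$-axis, and the
$x$-chart of its blowing-up is given by line II.

In line II, every admissible set contains all five variables, so the
maximal Samuel stratum is the origin. The degrees of the $m_i$ are
$52,60,64$, and the $x$-chart of the blowing-up is given by line III.
Interchanging $x$ and $y$ in line III gives $(23,11)$, $(11,19)$,
$(19,23)$. This is line I, up to a permutation of the indices.

The same calculation applies after adding $n-5$ variables that occur in no
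$m_i$. Consider a sequence of blowings-up as in the last assertion of the
theorem, and suppose that the $j$'th transform has a point $o$ with a
neighbourhood isomorphic to a neighbourhood of the origin in the variety
of line I or II. If the next centre misses $o$, this neighbourhood is
unchanged near $o$. Otherwise, the centre coincides near $o$ with the
Samuel stratum of $o$, because the latter is locally irreducible and
distinct maximal strata are closed and disjoint. The blowing-up then has a
point of the other type. By induction, every transform is singular.
\end{proof}

\subsection{Centres of large codimension in the stratum}
We now use the recurrence $(a,b)\mapsto(b,\,a+b-1)$, which has the
following cycle modulo $5$:
\begin{equation}\label{residues}
(0,3)\mapsto(3,2)\mapsto(2,4)\mapsto(4,0)\mapsto(0,3)\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{small}]
Set $c:=\lfloor\sqrt{n/8}\rfloor-1$, $K:=2c+1$ and $e:=5K+1$. Consider
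monomials
$$
m_i\ =\ x^{a_i}y^{b_i}(u_{i1}\cdots u_{iK})^5\ ,\qquad
i=1,\ldots,4(c+1)\ .
$$
They involve $2+4(c+1)K\leq8(c+1)^2\leq n$ variables; we add unused
variables to make a total of $n$. We will say that $m$ is \emph{special} if:
\begin{enumerate}
\item[(a)] each of the four classes in (\ref{residues}) is the class of
$(a_i,b_i)$ modulo $5$, for exactly $c+1$ indices $i$;
\item[(b)] $a_i,b_i\leq5c+4$, for all $i$;
\item[(c)] some $a_i$ is zero, and some $b_i$ is zero.
\end{enumerate}
A special $m$ satisfies $(*)$, because $a_i+b_i\geq1$. We take $X=X(m)$,
where the $(a_i,b_i)$ are the four pairs in (\ref{residues}), each repeated
$c+1$ times.

Consider a sequence of blowings-up of $X$ with smooth invariant centres
$C_j$, satisfying the normal flatness condition. Assume that every
component of every centre has codimension at most $c$ in some component of
its Samuel stratum. We will show by induction that each $X_j$ has an
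invariant affine chart $X(m)$ with $m$ special. In particular, $X_j$ is
never smooth, which proves the theorem.

We can assume that $C_j$ meets the chart $X(m)$. Every component of the
intersection contains the origin, so the intersection is irreducible. By
normal flatness and Lemma \ref{family}, it is $Z_\G$, with $\G$ admissible.
By our assumption, $\G$ contains a minimal admissible set $\G_0$ such that
$\#(\G\setminus\G_0)\leq c$.

Since $5K<e$, condition (c) forces $x,y\in\G_0$. Moreover,
\begin{equation}\label{excess}
0\ \leq\ \deg_{\G_0}m_i-e\ \leq\ 4\ ,\qquad\mbox{for all } i\ .
\end{equation}
Indeed, if $\G_0$ contains some $u_{ik}$, this follows from minimality.
If not, then $\deg_{\G_0}m_i=a_i+b_i\leq10c+8=e+2$.

In the $x$-chart of the blowing-up, the exponent of $x$ in $m_i$ becomes
$a_i':=\deg_\G m_i-e$. We have $a_i'\equiv a_i+b_i-1$ modulo $5$, and
$a_i'\leq5c+4$, by (\ref{excess}). Among the $c+1$ indices $i$ of class
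$(2,4)$, there is one such that no $u_{ik}$ belongs to $\G\setminus\G_0$.
For this index, $a_i'\equiv0$ and $0\leq a_i'\leq4$, so that $a_i'=0$.

After interchanging $x$ and $y$, the new exponents are $(b_i,a_i')$. They
satisfy (a), by (\ref{residues}), and we have just checked (b) and (c).
Lemma \ref{family}(3) completes the induction.
\end{proof}

\begin{questions}\label{open}
(1) Does Theorem \ref{main} hold for toric varieties of dimension four?
By the argument of Section 4, it would be enough to prove Theorem
\ref{comb} for simplices with four vertices. Lines I--III above show that
Theorem \ref{comb} fails for five.

(2) Components suffice in codimension one \cite[Theorem 1.4]{BM}, and not
in codimension three, by (\ref{example}). What happens in codimension two?

(3) Is the order of growth $\sqrt n$ in Theorem \ref{small} best possible?
\end{questions}

\end{document}
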